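\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Var{{\rm Var}}
\def\Tr{{\rm Tr}}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stat}[2]{\vskip4mm{\bf #1.} {\sl #2}\vskip4mm}

\begin{document}

\title{Berry-Esseen Bounds for Optimally Weighted Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a second moment condition and a thin-shell condition, $n$ arbitrarily dependent
random variables admit a weighted sum whose Kantorovich distance to the normal law is
of order at most $\frac1n$, up to a logarithmic factor. This is the square of the rate
for typical weights, and the exponent is best possible. We also estimate the proportion
of weights giving any intermediate accuracy, and obtain bounds in the Kolmogorov distance.
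\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X=(X_1,\dots,X_n)$ be a random vector in $\R^n$, $n\ge2$. Each point $\theta$ of
the unit sphere $S^{n-1}$ defines a weighted sum
$$
S_\theta=\theta_1X_1+\dots+\theta_nX_n
$$
with distribution function $F_\theta$. We compare $F_\theta$ with the standard normal
distribution function $\Phi$ in the Kantorovich and Kolmogorov distances
$$
W(F_\theta,\Phi)=\int_{-\infty}^\infty|F_\theta(x)-\Phi(x)|\,dx,\qquad
\rho(F_\theta,\Phi)=\sup_x|F_\theta(x)-\Phi(x)|.
$$
The relevant characteristics of $X$ are the variance of its Euclidean norm $|X|$ and
the moments
$$
M_p=\sup_{\theta\in S^{n-1}}\big(\E\,|S_\theta|^p\big)^{1/p}.
$$

It goes back to Sudakov [S] (see also [D-F], [B]) that normal approximation requires no
independence, as long as $\theta$ is chosen at random from the uniform measure
$\mu_{n-1}$ on the sphere. Bobkov, Chistyakov and G\"otze [B-C-G1] gave this principle
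a Berry-Esseen form. By their Theorem 1.2 and Proposition 2.4, if $\E\,|X|^2=n$, then
\begin{equation}\label{bcg}
\int\rho(F_\theta,\Phi)\,d\mu_{n-1}(\theta)\,\le\,
C\Big(M_2^2+\sqrt{\Var(|X|)}\Big)\frac{\log n}{\sqrt n}.
\end{equation}
They also removed the logarithm under third order moment assumptions. Here and below,
$C$ and $c$ denote positive absolute constants, which may change from place to place.

The exponent $1/2$ in \eqref{bcg} cannot be improved, already for the trigonometric
system [B-C-G4]. Subsequent work has therefore looked for additional structure that
gives the rate $1/n$, discovered by Klartag and Sodin [K-S] for independent summands
with finite fourth moments. The rate $(\log n)/n$ holds for symmetric isotropic vectors
under a second order correlation condition [B-C-G2], and for centered isotropic vectors
satisfying a Poincar\'e inequality [B-C-G3]. Recently Klartag [K3] obtained the bound
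$C/n$ for all isotropic log-concave vectors.

These results concern most of the directions $\theta$. We show that, if one is allowed
to choose the coefficients, the rate $1/n$ requires no additional structure.

\stat{Theorem 1.1}{If $\E\,|X|^2=n$, then there exists $\theta\in S^{n-1}$ such that
\begin{equation}\label{main}
W(F_\theta,\Phi)\,\le\,C\,\frac{M_2^2\log^2n+\Var(|X|)}{n}.
\end{equation}}

The bound is optimal in $n$, $M_2$ and $\Var(|X|)$, apart from the power of the
logarithm, which cannot be smaller than $1/2$ (Proposition 7.1).

For example, let $X_1,\dots,X_n$ be any orthonormal system in $L^2(\Omega,\P)$ with
$X_1^2+\dots+X_n^2=n$. Then $M_2=1$ and $\Var(|X|)=0$, so its span contains a function
of norm one whose law is within $C(\log n)^2/n$ of the normal law. This applies to
$$
\sqrt2\,\cos(m_k\omega),\quad\sqrt2\,\sin(m_k\omega),\qquad k=1,\dots,n/2,
$$
with arbitrary distinct positive integers $m_k$, whatever their arithmetic structure.
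It also applies to every eigenspace of dimension $n$ of the Laplacian on a compact
homogeneous Riemannian manifold.

The directions in Theorem 1.1 may be very rare. The next statement quantifies this in
the whole range between the typical rate and the optimal one.

\stat{Theorem 1.2}{Let $\E\,|X|^2=n$ and $0<\delta\le1$. The inequality
$$
W(F_\theta,\Phi)\,\le\,\frac{\delta M_2}{\sqrt n}+C\,\frac{M_2^2\log^2n+\Var(|X|)}{n}
$$
holds on a set of $\mu_{n-1}$-measure at least $\exp\{-C\delta^{-2}\log^{5/2}n\}$.}

The order $\delta^{-2}$ in the exponent is optimal (Proposition 7.2).

In the Kolmogorov distance we reach the rate $1/n$ under a fourth moment condition,
as in [K-S], but with no independence, symmetry or isotropy.

\stat{Theorem 1.3}{If $\E\,|X|^2=n$, then there exists $\theta\in S^{n-1}$ such that
$$
\rho(F_\theta,\Phi)\,\le\,C\,\frac{M_4^2\log^7n+\Var(|X|)}{n}.
$$}

When no moments of $X$ are assumed, a different exponent appears. Put $r=|X|/\sqrt n$,
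and let $G$ be the distribution function of $r\zeta$, where $\zeta\sim N(0,1)$ is
independent of $X$. This Gaussian mixture is within Kolmogorov distance $C/n$ of
Sudakov's typical distribution $\int F_\theta\,d\mu_{n-1}$, see [B-C-G1].
If $X\ne0$ a.s., define
$$
A=n\sup_{\theta\in S^{n-1}}\E\,\frac{S_\theta^2}{|X|^2},\qquad1\le A\le n.
$$

\stat{Theorem 1.4}{If $X\ne0$ a.s., then there exists $\theta\in S^{n-1}$ such that
\begin{equation}\label{kol}
\rho(F_\theta,G)\,\le\,C\Big(\frac{A\log^2n}{n}\Big)^{2/3}.
\end{equation}
On the other hand, for all large $n$ there is a random vector with $A\le2$ such that
$\rho(F_\theta,G)\ge cn^{-2/3}$ for every $\theta\in S^{n-1}$.}

Every random vector with a density has an invertible linear image with $A=1$ (the
angularly isotropic position, see [T], [K1]). Hence every probability density on $\R^n$
has a one-dimensional marginal within Kolmogorov distance $Cn^{-2/3}\log^{4/3}n$ of
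a mixture of centered normal laws. When $\E\,|X|^2=n$, Theorem 1.4 also gives
\begin{equation}\label{kol2}
\inf_\theta\rho(F_\theta,\Phi)\,\le\,
C\Big(\frac{M_2^2\log^2n}{n}\Big)^{2/3}+C\,\frac{\Var(|X|)}{n}.
\end{equation}
We do not know whether the exponent $2/3$ is optimal in \eqref{kol2}, since the example
in Theorem 1.4 is far from having a thin shell. For vectors with $M_2=1$ and $|X|^2=n$,
the best exponent in the Kolmogorov distance thus lies between $2/3$ and $1$.

The idea behind Theorem 1.1 is as follows. A standard Gaussian vector of coefficients is
written as a sum of independent layers of geometrically decreasing sizes $h$, and the
layers are chosen one at a time. When the layer of size $h$ is chosen, the remaining
layers still smooth the distribution of the sum. Hence only about $k=(\log n)/h$ of its
Fourier coefficients matter. A localization argument keeps these coefficients exactly
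fixed, at the price of leaving $k$ Gaussian directions undetermined. Discarding these
directions has only a second order effect, of size $hk/n$. So every layer costs
$(\log n)/n$, whatever its size.

The localization lemma is proved in Section 2, and Section 3 collects facts about
Gaussian mixtures and deviations. Theorems 1.1 and 1.2 are proved in Section 4.
Sections 5 and 6 deal with the Kolmogorov distance, and Section 7 contains the lower
bounds.


\section{{\bf Gaussian Measures with Prescribed Integrals}}

\noindent
Throughout, $L=\log n$. We write $\gamma_{y,\Sigma}$ for the Gaussian measure on $\R^n$
with mean $y$ and covariance matrix $\Sigma$, and $\gamma_n=\gamma_{0,I}$. The vector
$Z\sim\gamma_n$ and the variable $\zeta\sim N(0,1)$ are independent of each other and of
everything else. A subscript, as in $\E_Z$, indicates the variable of integration.

The next lemma belongs to the family of localization results of Lov\'asz and Simonovits
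[L-S] and Gromov [G]. Its proof is a discrete form of Eldan's stochastic localization
[E] with linear constraints on the steps. Such constraints were used in [K2] and
[E-K-Z], and in discrepancy theory in [L-M].

\stat{Lemma 2.1}{Let $f_1,\dots,f_k$ be real $C^2$ functions on $\R^n$ with bounded
second derivatives. There exist a random vector $Y$ and a random symmetric matrix
$\Sigma$, with $0\le\Sigma\le I$ and ${\rm rank}\,\Sigma\le k$, such that

{\rm a)} $Y+\Sigma^{1/2}Z$ has distribution $\gamma_n$;

{\rm b)} $\E_Zf_i(Y+\Sigma^{1/2}Z)=\int f_i\,d\gamma_n$ a.s., for $i=1,\dots,k$.}

{\bf Proof.} Fix $\tau\in(0,1)$ and independent standard normal variables
$\zeta_0,\zeta_1,\dots$ Start with $Y_0=0$ and $\Sigma_0=I$. Given $(Y_j,\Sigma_j)$, let
$E_j$ be the span of the eigenvectors of $\Sigma_j$ with eigenvalues at least $\tau$.
If $\dim E_j\le k$, put $v_j=0$. Otherwise choose, in a measurable way, a unit vector
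$v_j\in E_j$ orthogonal to the $k$ vectors $\int\nabla f_i\,d\gamma_{Y_j,\Sigma_j}$. Set
$$
Y_{j+1}=Y_j+\sqrt\tau\,\zeta_jv_j,\qquad\Sigma_{j+1}=\Sigma_j-\tau\,v_jv_j^T.
$$
Then $0\le\Sigma_{j+1}\le\Sigma_j$, and the average of $\gamma_{Y_{j+1},\Sigma_{j+1}}$
over $\zeta_j$ equals $\gamma_{Y_j,\Sigma_j}$. So every pair $(Y_j,\Sigma_j)$
satisfies a). Each non-zero step reduces the trace by $\tau$. Therefore, for
$N=\lceil n/\tau\rceil$, the matrix $\Sigma_N$ has at most $k$ eigenvalues that are
at least $\tau$.

For each $i$, the sequence $\int f_i\,d\gamma_{Y_j,\Sigma_j}$ is a martingale. Given the
past, its value at time $j+1$ is $u(\zeta_j)$, where
$$
u(s)=\E_Zf_i\big(Y_j+\sqrt\tau\,sv_j+\Sigma_{j+1}^{1/2}Z\big).
$$
The choice of $v_j$ means that $\E\,u'(\zeta)=0$. Also $|u''|\le b\tau$, where $b$ bounds
the operator norm of the Hessian of $f_i$. Applying the Gaussian Poincar\'e inequality
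twice, we get
$$
\Var\big(u(\zeta)\big)\le\E\,u'(\zeta)^2=\Var\big(u'(\zeta)\big)\le b^2\tau^2.
$$
Hence $\int f_i\,d\gamma_{Y_N,\Sigma_N}$ has mean $\int f_i\,d\gamma_n$ and variance at
most $(n+1)b^2\tau$.

By a), $\E\,|Y_N|^2\le n$. So $(Y_N,\Sigma_N)$ converges in law to some pair $(Y,\Sigma)$
along a sequence $\tau\to0$. The eigenvalues of $\Sigma$, the vector $y+\Sigma^{1/2}z$
and the integrals $\int f_i\,d\gamma_{y,\Sigma}$ are continuous in their arguments.
Thus the limit has all the required properties. \qed

\stat{Corollary 2.2}{Let $K\subset\R^n$ be closed, and let $K^+$ be its closed
$\frac1n$-neighborhood. In the setting of Lemma 2.1,
$$
\gamma_n(K^+)\,\ge\,n^{-4k}\,\P\{Y\in K\}.
$$}

Indeed, given $(Y,\Sigma)$, we have $|\Sigma^{1/2}Z|\le1/n$ if the coordinates of $Z$
along an orthonormal basis of the range of $\Sigma$ are at most $n^{-3/2}$ in absolute
value. This has probability at least $(n^{-3/2}/3)^k\ge n^{-4k}$, and it remains to
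use a).


\section{{\bf Gaussian Mixtures and Deviation Bounds}}

\noindent
We use the notation
$$
U=\frac{X}{\sqrt n},\qquad r=|U|,\qquad V=\frac{X}{|X|},\qquad
B=\Big\{\frac12\le r\le2\Big\}.
$$
Given $X$, the variable $\ip ZU$ has the same law as $r\zeta$. For any fixed matrix
$\Sigma\ge0$,
\begin{equation}\label{trace}
\E\,\ip{\Sigma U}U\le\frac{M_2^2}{n}\,\Tr\,\Sigma,\qquad
\E\,\ip{\Sigma V}V\le\frac An\,\Tr\,\Sigma.
\end{equation}
Since $|x|\,\Phi'(x)\le1/4$, we also have, for all $x\in\R$ and $s>0$,
\begin{equation}\label{dil}
|\Phi(sx)-\Phi(x)|\le\frac14\,|\log s|,\qquad|G(sx)-G(x)|\le\frac14\,|\log s|.
\end{equation}

Suppose for a moment that $\E\,|X|^2=n$, and note that $\Var(r)=\Var(|X|)/n$. Then
$\E\,(r-1)^2=2(1-\E r)\le2\,\Var(r)$. Outside $B$ we have $1\le4(r-1)^2$ and
$r\le2(r-1)^2$, so that
\begin{equation}\label{shell}
\P(B^c)\le8\,\Var(r),\qquad\E\,r1_{B^c}\le4\,\Var(r).
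\end{equation}
Moreover, $\int(1+x^2)\,|G-\Phi|(dx)\le C\,\Var(r)$, see [B-C-G1, Section 4].
In particular,
\begin{equation}\label{mix}
W(G,\Phi)+\rho(G,\Phi)\le C\,\Var(r).
\end{equation}

Next we need a Gaussian form of the geometric Brascamp-Lieb inequality, cf. [Ba].
We include the known heat flow argument (see [C-L-L], [Le]) for the version used here.

\stat{Lemma 3.1}{Let $D$ be an event on which $X\ne0$, and let $\lambda>0$ satisfy
$\lambda\,\E\,\ip V\theta^21_D\le1$ for all $\theta\in S^{n-1}$. For a bounded Borel
function $f$ on $\R^n\times\R$, put $\xi(z)=\E\,f(X,\ip zV)1_D$. Then
$$
\log\E_Z\,e^{\lambda\xi(Z)}\,\le\,\lambda\,\E\big[1_D\log\E_\zeta\,e^{f(X,\zeta)}\big].
$$}

{\bf Proof.} For $t<1$, the function
$u(t,x,s)=\log\E_\zeta\exp f(x,s+\sqrt{1-t}\,\zeta)$ satisfies
$u_t+\frac12u_{ss}=-\frac12u_s^2$, and these derivatives are bounded when $t$ stays away
from $1$. Let $w_t$ be a Brownian motion in $\R^n$, and put
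$\eta_t=\lambda\,\E\,u(t,X,\ip{w_t}V)1_D$, with $w$ held fixed in the expectation.
By It\^o's formula,
$$
d\eta_t=\ip{a_t}{dw_t}-\frac12\,b_t\,dt,\qquad
a_t=\lambda\,\E\,u_sV1_D,\quad b_t=\lambda\,\E\,u_s^21_D.
$$
Cauchy's inequality gives $\ip{a_t}\theta^2\le b_t$ for all unit $\theta$, that is,
$|a_t|^2\le b_t$. Hence $e^{\eta_t}$ is a bounded supermartingale. As $t\to1$, we have
$\eta_t\to\lambda\xi(w_1)$ by martingale convergence, and $\eta_0$ is the right-hand
side of the claimed inequality. \qed

\stat{Corollary 3.2}{In the same setting, for real or complex $f$,
\begin{equation}\label{var}
\Var\big(\xi(Z)\big)\le\frac1\lambda\,\E\big[1_D\,\Var_\zeta\big(f(X,\zeta)\big)\big].
\end{equation}
If $\xi_1,\dots,\xi_N$ correspond to functions with values in $[0,1]$, and
$p_i=\E_Z\,\xi_i(Z)\le p$, then for $0<t\le1$,
\begin{equation}\label{max}
\E_Z\max_{i\le N}|\xi_i(Z)-p_i|\le\frac{\log(2N)}{t\lambda}+tp.
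\end{equation}}

{\bf Proof.} To get \eqref{var}, apply the lemma to $\ep f$ with real $f$ and compare the
terms of order $\ep^2$ as $\ep\to0$. For complex $f$, add the bounds for the real and
imaginary parts. If $0\le f\le1$ and $|t|\le1$, then
$\log\E_\zeta e^{tf}\le(e^t-1)\,\E_\zeta f\le(t+t^2)\,\E_\zeta f$. The lemma gives
$\E_Z\,e^{t\lambda(\xi_i(Z)-p_i)}\le e^{\lambda pt^2}$. Summing over $i$ and both signs
of $t$, and using Jensen's inequality, we obtain \eqref{max}. \qed


\section{{\bf Kantorovich Distance. Proof of Theorems 1.1 and 1.2}}

\noindent
In this section $\E\,|X|^2=n$, so that $1\le M_2\le\sqrt n$. For $g\in\R^n$ and $h\ge0$,
define a measure on the line by
$$
\nu_{g,h}(E)=\P\big(\{\ip gU+hr\zeta\in E\}\cap B\big).
$$
Here $g$ is the part of the coefficient vector that has already been chosen, and $h$ is
the size of the remaining Gaussian noise. Clearly,
\begin{equation}\label{heat}
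\E_Z\,\nu_{g+aZ,h}=\nu_{g,\sqrt{a^2+h^2}}.
\end{equation}

Put
$$
R=4\sqrt L,\qquad t_l=\frac{\pi l}{2R}\quad(l\in{\mathbb Z}).
$$
For a signed measure $\nu$ of total mass zero, let $\|\nu\|$ be the supremum of
$\int\psi\,d\nu$ over all $4R$-periodic $1$-Lipschitz functions $\psi$. Such a function
has an absolutely convergent Fourier series $\sum c_le^{it_lx}$ with
$\sum t_l^2|c_l|^2\le1$. Hence, with $\hat\nu(t)=\int e^{itx}\,d\nu(x)$,
\begin{equation}\label{four}
\|\nu\|^2\le\sum_{l\ne0}\frac{|\hat\nu(t_l)|^2}{t_l^2}.
\end{equation}

The tails and the event $B^c$ are controlled by the convex $2$-Lipschitz functions
$$
\Psi(g)=2\,\E\,\big(|\ip gU|-R\big)_+1_B+\E\,|\ip gU|\,1_{B^c},\qquad
\Psi_h(g)=\E_Z\Psi(g+hZ).
$$
For $h>0$, the function $\Psi_h$ is smooth with bounded second derivatives.
We measure the total error by
$$
\Delta_h(g)=\|\nu_{g,h}-\nu_{0,1}\|+\Psi_h(g)+
M_2\min\Big\{1,\Big|\frac{|g|^2}n+h^2-1\Big|\Big\}.
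$$
The three terms are Lipschitz in $g$ with constants at most $1$, $2$ and $3$.
By \eqref{shell}, the initial error satisfies
\begin{equation}\label{init}
\Delta_1(0)=\E_Z\Psi(Z)\le2\,\E\,(2|\zeta|-R)_++\E\,r1_{B^c}\le\frac4{n^2}+4\,\Var(r).
\end{equation}

\stat{Lemma 4.1}{If $g\ne0$ and $\theta=g/|g|$, then
$W(F_\theta,G)\le2\Delta_0(g)+\Delta_1(0)$.}

{\bf Proof.} If the minimum in $\Delta_0(g)$ equals $1$, use $W(F_\theta,G)\le M_2+1$.
Otherwise the last term of $\Delta_0(g)$ bounds
$$
\E\,|S_\theta-\ip gU|=\Big|1-\frac{|g|}{\sqrt n}\Big|\,\E\,|S_\theta|.
$$
Let $\psi$ be $1$-Lipschitz with $\psi(0)=0$. Extend its restriction to $[-R,R]$ by
reflections to a $4R$-periodic $1$-Lipschitz function $\tilde\psi$. Then
$|\psi(x)-\tilde\psi(x)|\le2(|x|-R)_+$, so
$$
\Big|\E\,\psi(\ip gU)-\int\tilde\psi\,d\nu_{g,0}\Big|\le\Psi(g),\qquad
\Big|\E\,\psi(r\zeta)-\int\tilde\psi\,d\nu_{0,1}\Big|\le\Delta_1(0).
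$$
Thus $|\E\,\psi(S_\theta)-\E\,\psi(r\zeta)|\le\Delta_0(g)+\Delta_1(0)$. The supremum of
the left-hand side over $\psi$ is $W(F_\theta,G)$. \qed

\vskip4mm
The main step is that half of the remaining variance can be removed at a cost which
does not depend on $h$.

\stat{Lemma 4.2}{For all $g\in\R^n$ and $0<h\le1$,
$$
\gamma_n\Big\{y:\ \Delta_h(g+hy)\le\Delta_{h\sqrt2}(g)+\frac{CM_2^2L}n\Big\}
\,\ge\,e^{-CL^2/h}.
$$}

{\bf Proof.} Put $m=\lceil11L/h\rceil$, so that $ht_m\ge4\sqrt L$. Apply Lemma 2.1 to the
following functions of $y$: the real and imaginary parts of $\hat\nu_{g+hy,h}(t_l)$ for
$1\le l\le m$, the function $\Psi_h(g+hy)$, and $|g+hy|^2$. Their number is
$k=2m+2\le CL/h$. Fix a value of $(Y,\Sigma)$ satisfying b), put $g'=g+hY$, and note that
$\Tr\,\Sigma\le k$. We estimate the three terms of $\Delta_h(g')$ in turn.

Consider the measure $\tilde\nu=\E_Z\,\nu_{g'+h\Sigma^{1/2}Z,\,h}$. It is the
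distribution, restricted to the event $B$, of
$$
\ip{g'}U+h\sqrt{r^2+\ip{\Sigma U}U}\ \zeta.
$$
By b) and \eqref{heat}, the Fourier transforms of $\tilde\nu$ and $\nu_{g,h\sqrt2}$
coincide at $t_l$ for $|l|\le m$. For $|l|>m$, both are at most
$e^{-h^2t_l^2/8}\le n^{-2}$ in absolute value, because $r\ge1/2$ on $B$. Since
$\sum_{l\ne0}t_l^{-2}=4R^2/3$, the bound \eqref{four} yields
$$
\|\tilde\nu-\nu_{g,h\sqrt2}\|\le\frac{3R}{n^2}.
$$
Now couple $\tilde\nu$ and $\nu_{g',h}$ by using the same $X$ and $\zeta$. We have
$\sqrt{r^2+s}-r\le s$ for $r\ge1/2$ and $s\ge0$. Hence, by \eqref{trace},
$$
\|\tilde\nu-\nu_{g',h}\|\le h\,\E\,\ip{\Sigma U}U\le\frac{M_2^2\,hk}n\le\frac{CM_2^2L}n.
$$

For the second term, convexity and b) give
$$
\Psi_h(g')\le\E_Z\Psi_h(g'+h\Sigma^{1/2}Z)=\Psi_{h\sqrt2}(g).
$$
For the third term, b) gives $|g'|^2+h^2\,\Tr\,\Sigma=|g|^2+nh^2$, that is,
\begin{equation}\label{norm}
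\frac{|g'|^2}n+h^2=\frac{|g|^2}n+2h^2-\frac{h^2\,\Tr\,\Sigma}n.
\end{equation}
So this term increases by at most $M_2h^2k/n$.

Altogether, $\Delta_h(g+hY)\le\Delta_{h\sqrt2}(g)+CM_2^2L/n$ almost surely. Moving $Y$ by
at most $1/n$ changes the left-hand side by at most $6/n$. By Corollary 2.2, the set in
the lemma has measure at least $n^{-4k}\ge e^{-CL^2/h}$. \qed

\vskip4mm
The last layer will be left random.

\stat{Lemma 4.3}{For all $g\in\R^n$ and $0<h\le1$,
$$
\E_Z\,\Delta_0(g+hZ)\le\Delta_h(g)+CM_2\sqrt{\frac{Rh}n}.
$$}

{\bf Proof.} Apply \eqref{var} with $D=B$ and $\lambda=n/(4M_2^2)$. On $B$ we have
$\Var_\zeta(e^{ithr\zeta})=1-e^{-t^2h^2r^2}\le\min\{1,4t^2h^2\}$. Hence, by \eqref{heat}
and \eqref{four},
$$
\E_Z\,\|\nu_{g+hZ,0}-\nu_{g,h}\|^2\le
\frac{4M_2^2}n\sum_{l\ne0}\min\{t_l^{-2},4h^2\}\le\frac{CM_2^2Rh}n.
$$
The second term of $\Delta_0(g+hZ)$ has mean $\Psi_h(g)$. The third term cannot exceed
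that of $\Delta_h(g)$ unless $|g|^2\le2n$. In that case $|g+hZ|^2/n$ has mean
$|g|^2/n+h^2$ and variance $(4h^2|g|^2+2nh^4)/n^2\le10h^2/n$. Since $h^2\le Rh$, the
lemma follows. \qed

\vskip4mm
{\bf Proof of Theorems 1.1 and 1.2.} It is enough to prove Theorem 1.2 for
$n^{-1/2}\le\delta\le1$. The case $\delta=n^{-1/2}$ implies the statement for smaller
$\delta$, as well as Theorem 1.1.

Let $h_j=2^{-j/2}$, and let $Z_1,Z_2,\dots$ be independent copies of $Z$. Put
$g_j=h_1Z_1+\dots+h_jZ_j$. For any $J\ge1$, the vector $g=g_J+h_JZ$ is standard Gaussian,
so $\theta=g/|g|$ has distribution $\mu_{n-1}$.

Since $h_j\sqrt2=h_{j-1}$, we may apply Lemma 4.2 conditionally on $g_{j-1}$ for
$j=1,\dots,J$. With probability at least
$\exp\{-CL^2\sum_{j\le J}h_j^{-1}\}\ge e^{-CL^2/h_J}$ we get
$$
\Delta_{h_J}(g_J)\le\Delta_1(0)+\frac{CM_2^2LJ}n.
$$
Given such a $g_J$, Markov's inequality shows that, with probability at least $1/2$,
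$\Delta_0(g)$ does not exceed twice the bound of Lemma 4.3. By Lemma 4.1, \eqref{init}
and \eqref{mix}, it follows that
$$
W(F_\theta,\Phi)\le C\,\Var(r)+\frac{CM_2^2LJ}n+C_0M_2\sqrt{\frac{Rh_J}n}
$$
with probability at least $\frac12e^{-CL^2/h_J}$, where $C_0\ge1$ is an absolute
constant. Take the smallest $J$ with $C_0\sqrt{Rh_J}\le\delta$. Then
$1/h_J\le C\delta^{-2}\sqrt L$ and $J\le CL$, which completes the proof. \qed


\section{{\bf Characteristic Functions. Proof of Theorem 1.3}}

\noindent
In proving Theorem 1.3 and \eqref{kol2}, we may assume that $\Var(r)\le1/16$, so that
$\P(B)\ge1/2$. Conditioning $X$ on $B$ changes $F_\theta$ and $G$ by at most
$8\,\Var(r)$ in the Kolmogorov distance, and multiplies $M_2^2$ and $M_4^4$ by at most
$2$. The conditioned vector has $A\le8M_2^2$, with the original value of $M_2$. In view
of \eqref{mix}, this shows that \eqref{kol} implies \eqref{kol2}.

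It also reduces Theorem 1.3 to the following claim: if $1/2\le r\le2$ a.s., then for
some $\theta$,
\begin{equation}\label{red}
\rho(F_\theta,G)\le\frac{CM_4^2L^7}n.
\end{equation}
We assume $1/2\le r\le2$ in the rest of this section. Then $M_4\ge M_2\ge1/2$, and we
may suppose that $n$ is large.

Put $f_g(t)=\E\,e^{it\ip gU}$ and $f(t)=\E_Zf_Z(t)=\E\,e^{-t^2r^2/2}$. The second moments
of characteristic functions were estimated in [B-C-G1] through the probability that two
independent copies of $X$ are close. We need an extension to high moments.

\stat{Lemma 5.1}{For all integers $q\ge1$ and all $t\in\R$,
$$
\big(\E_Z|f_Z(t)|^{2q}\big)^{1/(2q)}\le e^{-t^2/16}+\frac{Cq^3M_4^2}n.
$$}

{\bf Proof.} Let $U_1,\dots,U_{2q}$ be independent copies of $U$. Then
$$
\E_Z|f_Z(t)|^{2q}=\E\,e^{-t^2|S|^2/2},\qquad S=U_1+\dots+U_q-U_{q+1}-\dots-U_{2q}.
$$
Join distinct indices $i,i'$ by an edge if $|\ip{U_i}{U_{i'}}|>1/(32q)$. Suppose that this
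graph has exactly $j$ isolated vertices. Expanding $|S|^2$ and dropping the squared norm
of the signed sum over the other vertices, we get
$$
|S|^2\ge j\Big(\frac14-\frac{4q}{32q}\Big)=\frac j8.
$$
The graph also contains a forest with $\lceil(2q-j)/2\rceil$ edges. For any fixed $u$ with
$|u|\le2$, Markov's inequality gives
$$
\P\Big\{|\ip Uu|>\frac1{32q}\Big\}\le p:=\frac{(64q)^4M_4^4}{n^2}.
$$
Integrating out the leaves one at a time, we see that a given forest with $s$ edges is
present with probability at most $p^s$. There are at most $(2q^2)^s$ such forests. Put
$\beta=(2q^2p)^{1/2}$. It follows that the probability of having exactly $j$ isolated
vertices is at most $\beta^{2q-j}$, this being trivial if $\beta>1$. Therefore
$$
\E\,e^{-t^2|S|^2/2}\le\sum_{j=0}^{2q}e^{-jt^2/16}\beta^{2q-j}\le
\big(e^{-t^2/16}+\beta\big)^{2q}.
$$
\qed

\vskip4mm
{\bf Proof of \eqref{red}.} We keep the notation $R$, $t_l$, $\Psi$ of Section 4. Now
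$\P(B)=1$, so $\E_Z\Psi(Z)\le4/n^2$, and $\Psi$ is $4$-Lipschitz. Put
$m=\lceil11L\rceil$. Apply Lemma 2.1 to $|y|^2$ and to the real and imaginary parts of
$f_y(t_l)$, $1\le l\le m$. Here $k=2m+1$. By b), almost surely $n-k\le|Y|^2\le n$ and
$$
f(t_l)=\E\exp\Big\{it_l\ip YU-\frac{t_l^2}2\ip{\Sigma U}U\Big\},\qquad1\le l\le m,
$$
where the expectation is over $X$. By \eqref{trace},
$|f_Y(t_l)-f(t_l)|\le t_l^2kM_2^2/(2n)$. By a) and convexity, the mean of $\Psi(Y)$ is at
most $4/n^2$. So $\Psi(Y)\le8/n^2$ with probability at least $1/2$. Corollary 2.2 now
shows that the inequalities
\begin{equation}\label{low}
\max_{1\le l\le m}|f_g(t_l)-f(t_l)|\le\frac{CM_4^2L^2}n,\qquad
\Psi(g)\le\frac Cn,\qquad\Big|\frac{|g|}{\sqrt n}-1\Big|\le\frac{CL}n
\end{equation}
hold on a set of $\gamma_n$-measure at least $\frac12n^{-4k}$.

Next take $q=\lceil(2k+1)L\rceil\le CL^2$ in Lemma 5.1. For $l>m$ we have
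$f(t_l)\le e^{-t_l^2/16}\le1/n$. By Markov's inequality,
\begin{equation}\label{high}
\max_{m<l\le n}|f_g(t_l)-f(t_l)|\le\frac{CM_4^2L^6}n
\end{equation}
outside a set of measure at most $ne^{-2q}<\frac12n^{-4k}$. Hence some $g$ satisfies
both \eqref{low} and \eqref{high}.

We use the Erd\H os-Tur\'an inequality in the form given in [N-P]. If $\nu,\nu'$ are
probability measures on $(-2R,2R]$, and $\nu'$ has a density bounded by $2$, then
$$
\rho(\nu,\nu')\le\frac{CR}n+C\sum_{l=1}^n\frac{|\hat\nu(t_l)-\hat\nu'(t_l)|}l.
$$
Apply it to the laws of $\ip gU$ and $r\zeta$ reduced modulo $4R$. The density of
$r\zeta$ is unimodal and bounded by $1$, so the reduced density is at most
$1+1/(4R)\le2$. The reduction preserves the Fourier transforms at the points $t_l$. By the
bounds on $\Psi(g)$ and $\E_Z\Psi(Z)$, it changes each distribution function by at most
$C/n$. Thus the law of $\ip gU$ is within $CM_4^2L^7/n$ of $G$. Finally, passing to
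$S_\theta$ with $\theta=g/|g|$ costs at most $CL/n$, by \eqref{dil} and \eqref{low}.
\qed


\section{{\bf The Upper Bound in Theorem 1.4}}

\noindent
We again remove the noise layer by layer, but now fix quantiles instead of Fourier
coefficients. Put
$$
\lambda=\frac nA,\qquad\kappa=\frac{L^2}\lambda,\qquad
\ep=\frac{\kappa^{2/3}}L,\qquad k=\lceil L\kappa^{-1/3}\rceil.
$$
We may assume that $\kappa$ is smaller than a suitable absolute constant. Then
\begin{equation}\label{par}
\frac{k+2}n\le\frac{k+2}\lambda\le C\ep\le\frac12.
\end{equation}
For $g\in\R^n$ and $h>0$, define
$$
H_{g,h}(x)=\P\big\{r(\ip gV+h\zeta)\le x\big\},\qquad
Q_{g,h}=\P\Big\{|\ip gV+h\zeta|\le\frac1n\Big\}.
$$
Thus $H_{0,1}=G$ and $Q_{0,1}\le1/n$.

\stat{Lemma 6.1}{For all $g\in\R^n$ and $h>0$, there exists $g'\in\R^n$ such that
$$
\rho\big(H_{g',h},H_{g,h\sqrt2}\big)\le C\ep,\qquad
Q_{g',h}\le Q_{g,h\sqrt2}+C\ep,
$$
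and $0\le|g|^2+nh^2-|g'|^2\le(k+1)h^2$.}

{\bf Proof.} The function $H=H_{g,h\sqrt2}$ is continuous and strictly increasing. Define
$x_l$ by $H(x_l)=l/(kn)$ for $0\le l<kn$, with $x_0=-\infty$. Apply Lemma 2.1 to the
$k+1$ functions of $y$
$$
H_{g+hy,h}(x_{jn})\quad(1\le j<k),\qquad Q_{g+hy,h},\qquad|g+hy|^2.
$$
Put $g'=g+hY$ and $\tilde H=\E_ZH_{g'+h\Sigma^{1/2}Z,\,h}$. The claim about $|g'|$
follows as in \eqref{norm}.

By b), $\tilde H=H$ at the points $x_{jn}$. For $jn\le l<(j+1)n$, let
$$
\xi_l(y)=H_{g+hy,h}(x_l)-H_{g+hy,h}(x_{jn}).
$$
Since
$$
H_{g+hy,h}(x)=\E\,\Phi\Big(\frac{x/r-\ip gV}h-\ip yV\Big),
$$
these functions are of the form required in \eqref{max}, with means
$p_l=H(x_l)-H(x_{jn})\le1/k$. Moreover,
$$
\tilde H(x_l)-H(x_l)=\E_Z\,\xi_l(Y+\Sigma^{1/2}Z)-p_l.
$$
Use a), Jensen's inequality, and \eqref{max} with $t=\kappa^{1/3}$. The mean of
$\max_l|\tilde H(x_l)-H(x_l)|$ over $(Y,\Sigma)$ is then at most
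$$
\frac{\log(2kn)}{\kappa^{1/3}\lambda}+\frac{\kappa^{1/3}}k\le C\ep.
$$
Fix a value of $(Y,\Sigma)$ satisfying b) for which this maximum is at most $C\ep$. By
monotonicity, $\rho(\tilde H,H)\le C\ep+1/(kn)\le C\ep$.

It remains to discard $\Sigma$. Given $X$, this replaces the standard deviation
$h\sqrt{1+\ip{\Sigma V}V}$ of the noise by $h$. By \eqref{dil}, the conditional
probability of any interval changes by at most $\ip{\Sigma V}V$. In view of b) and
\eqref{trace}, both $\rho(\tilde H,H_{g',h})$ and $|Q_{g,h\sqrt2}-Q_{g',h}|$ are at most
$(k+1)/\lambda\le C\ep$. \qed

\vskip4mm
{\bf Proof of \eqref{kol}.} Start from the origin and apply the lemma with
$h=2^{-j/2}$ for $j=1,\dots,\lceil6\log_2n\rceil$. Since $L\ep=\kappa^{2/3}$, we arrive at
a vector $g$ and a number $h\le n^{-3}$ such that
$$
\rho(H_{g,h},G)\le C\kappa^{2/3},\qquad Q_{g,h}\le C\kappa^{2/3},\qquad
n-k-2\le|g|^2\le n.
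$$
Let $\theta=g/|g|$ and $T=\ip gV+h\zeta$. Outside an event of probability
$C\kappa^{2/3}$ we have $|T|>1/n$ and $|\zeta|\le n$, and hence $|h\zeta|\le|T|/n$.
In that case, by \eqref{par},
$$
S_\theta=\frac{\sqrt n}{|g|}\,r\,(T-h\zeta)=e^\eta\,rT,\qquad|\eta|\le\eta_0:=C\ep.
$$
So, up to an error $C\kappa^{2/3}$, the value $F_\theta(x)$ lies between the two numbers
$H_{g,h}(e^{\pm\eta_0}x)$. By \eqref{dil}, both are within $C\kappa^{2/3}$ of $G(x)$.
\qed


\section{{\bf Lower Bounds}}

\noindent
Let $e_1,\dots,e_n$ be the canonical basis of $\R^n$. We first show that both terms in
\eqref{main} are needed.

\stat{Proposition 7.1}{{\rm a)} Let $X$ be uniformly distributed on
$\{\sqrt n\,e_1,\dots,\sqrt n\,e_m\}$, where $4\le m\le n$. Then $|X|^2=n$, $M_2^2=n/m$,
and for every $\theta$,
$$
W(F_\theta,\Phi)\ge\frac{cM_2^2\sqrt{\log m}}n.
$$

{\rm b)} If $X$ is rotationally invariant and $\E\,|X|^2=n$, then for every $\theta$,
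$$
W(F_\theta,\Phi)\ge\frac{\Var(|X|)-2}{\sqrt{2\pi}\,n}.
$$}

{\bf Proof.} a) The function $I(p)=\Phi'(\Phi^{-1}(p))$ is concave and increasing on
$[0,\frac12]$, with $I(0)=0$. So it varies by a factor of at most $2$ on each interval
$[\frac jm,\frac{j+1}m]$, $1\le j<\lfloor m/2\rfloor$. Since $F_\theta$ takes values in
$\frac1m{\mathbb Z}$,
$$
W(F_\theta,\Phi)\ge\int_0^1\frac{{\rm dist}(p,\frac1m{\mathbb Z})}{I(p)}\,dp\ge
\frac1{8m}\int_{1/m}^{\lfloor m/2\rfloor/m}\frac{dp}{I(p)}\ge\frac{c\sqrt{\log m}}m.
$$

b) Here $\E\,|S_\theta|=\E r\cdot\E\,|\zeta|\cdot\sqrt n/\E\,|Z|$. We have
$\E r\le1-\frac12\Var(r)$, and $\sqrt n/\E\,|Z|\le1+\frac1n$ because $\Var(|Z|)\le1$.
It remains to use $W(F_\theta,\Phi)\ge\E\,|\zeta|-\E\,|S_\theta|$. \qed

\stat{Proposition 7.2}{Let $X$ be as in Proposition 7.1\,{\rm a)} with $m=n$. If
$n^{-1/2}\le\delta\le c$, then
$$
\mu_{n-1}\Big\{\theta:\ W(F_\theta,\Phi)\le\frac\delta{\sqrt n}\Big\}\le e^{-c/\delta^2}.
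$$}

{\bf Proof.} Denote the left-hand side by $\mu$, and put $\theta=Z/|Z|$. The event
$\big||Z|-\sqrt n\big|\le\delta$ is independent of $\theta$ and has probability at least
$c\delta$. On this event, $F_\theta$ is within Kantorovich distance $\delta/\sqrt n$ of
the empirical distribution of the coordinates of $Z$. Let $N(p)$ count the coordinates
not exceeding $\Phi^{-1}(p)$, and put $b=\delta\sqrt n\ge1$. Since $\Phi'\le1/2$, we get
$$
c\delta\mu\le\P(E),\qquad E=\Big\{\int_0^1|N(p)-np|\,dp\le b\Big\}.
$$
For small $\delta$, the event $E$ implies $N(\frac12)\le\frac34n$.

Let $\ell\ge2$ be an integer. For $s\in[0,1]$, put $p_j=(j+s)/(2\ell)$ and
$T_s=\sum_{j=0}^{\ell-1}|N(p_j)-np_j|$. On $E$ we have $\int_0^1T_s\,ds\le2\ell b$, so
$$
\P(E)\le2\sup_s\,\P\big\{T_s\le4\ell b,\ N(\tfrac12)\le\tfrac34n\big\}.
$$
Condition on $N(p_0),\dots,N(p_{j-1})$ with $N(p_{j-1})\le\frac34n$. The next increment
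is binomial with variance at least $n/(16\ell)$, so its atoms are at most
$C\sqrt{\ell/n}$. The conditional mean of $\exp\{-|N(p_j)-np_j|/b\}$ is therefore at
most $Cb\sqrt{\ell/n}=C\delta\sqrt\ell$. This is at most $e^{-10}$ for
$\ell=\lfloor c_1/\delta^2\rfloor$ with a small absolute constant $c_1$. By Markov's
inequality, $\P(E)\le2e^{4\ell-10(\ell-1)}\le2e^{-\ell}$, and the claim follows. \qed

\vskip4mm
{\bf Proof of the lower bound in Theorem 1.4.} Let $n$ be large, and put
$$
k=\lceil n^{1/3}\rceil,\qquad\alpha=\sqrt{k/n},\qquad p=\frac{1-k/n}k.
$$
Let $\Theta$ be uniformly distributed on the unit sphere of the span of
$e_{k+1},\dots,e_n$. Choose a random label $i\in\{0,1,\dots,k\}$, equal to $0$ with
probability $k/n$ and to each other value with probability $p$. If $i=0$, let $V$ be
uniform on $\{e_1,\dots,e_k\}$. If $i\ge1$, let
$V=\alpha e_i+\sqrt{1-\alpha^2}\,\Theta$. Finally, put $X=\sqrt n\,b^{2i}\,V$, where
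$b>\sqrt n$ will be taken large depending on $n$.

Write $x=(x',x'')\in\R^k\times\R^{n-k}$. Then
$$
\E\,\ip V\theta^2\le\frac{2|\theta'|^2}n+\frac{|\theta''|^2}{n-k}\le\frac2n,
$$
so $A\le2$. Suppose that $\rho(F_\theta,G)\le\ep=c_0n^{-2/3}$ for some $\theta$, where
$c_0$ is a small absolute constant. Put $g=\sqrt n\,\theta$ and $T=\ip gV$, so that
$S_\theta=b^{2i}\,T$ and $|T|<b$.

The law $G$ gives mass at least $p\,(1-\Phi(1))>\ep$ to each of the half-lines
$\pm x>b^{2k}$. Hence $S_\theta$ falls into each of them with positive probability.
This is possible only for the label $k$, and it forces $|g''|>1$. Consequently, for each
label $i\ge1$, the conditional density of $T$ is bounded by a constant depending on $n$
only. Thus $\P\{|T|\le1/b\mid i\}=o(1)$ as $b\to\infty$, uniformly over the directions
under consideration.

For $i\ge1$, the interval $(b^{2i-1},b^{2i+1}]$ therefore has $F_\theta$-measure
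$p\,\P\{T>0\mid i\}+o(1)$ and $G$-measure $p/2+o(1)$. If $|g_i|\ge1$, then by the symmetry
of $\Theta$ and the bound $|g''|\le\sqrt n$,
$$
p\,\Big|\P\{T>0\mid i\}-\frac12\Big|\ge\frac p2\,\P\big\{\sqrt n\,|\Theta_n|<\alpha\big\}
\ge cp\alpha\ge cn^{-2/3}.
$$
This exceeds $3\ep$ for small $c_0$, which is impossible for large $b$. Hence $|g_i|<1$
for all $i\le k$.

But then $|S_\theta|<1$ for the label $0$. So the interval $(1,b]$ has
$F_\theta$-measure $o(1)$, while its $G$-measure tends to $\frac kn\,(1-\Phi(1))>3\ep$.
For large $b$ this is a contradiction. \qed


\end{document}
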